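\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title{\bf From marginal to joint Gaussian fluctuations\\ on the Poisson space: the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a vector whose components are finite sums of Poisson multiple integrals. We prove that, if each component is within Kolmogorov distance $\eps$ of the standard normal law, then the vector is within distance $C(\log 1/\eps)^{-1/2}$ of a Gaussian vector. This holds for smooth test functions and, under non-degeneracy, for convex sets. No condition on moments or contractions is imposed, and the rate is optimal for every order $q\ge2$. The main step is a sharp Berry--Esseen bound in terms of a single tail probability. For multiple integrals of unit variance the rate becomes a power of $\eps$, with critical exponent $1/4$.
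\end{abstract}

\tableofcontents

\section{Introduction}

Let $\eta$ be a Poisson measure on a Borel space $Z$, whose control $\mu\neq0$ is $\sigma$-finite and non-atomic, and put $\hat\eta=\eta-\mu$. Denote by $\CC_k$ the $k$th Wiener chaos, that is, the space of multiple integrals $I_k(f)$ with respect to $\hat\eta$. Let $\PP_q$ be the closure \emph{in probability} of $\CC_0\oplus\dots\oplus\CC_q$. Its elements need not be integrable: for instance, it contains every $U$-statistic of order at most $q$ whose defining sum converges absolutely. We ask how close a vector $F\in\PP_q^d$ must be to a Gaussian vector when each of its components is close to a Gaussian variable.

On a Gaussian space, Peccati and Tudor \cite{PT} showed that componentwise asymptotic normality of multiple integrals implies joint asymptotic normality. Building on \cite{PSTU}, Peccati and Zheng \cite[Section 5.3]{PZ} obtained a partial Poisson counterpart. Their CLT for chaotic vectors requires converging covariances, three regularity assumptions on the kernels, and vanishing contractions and $L^4$ norms. D\"obler, Vidotto and Zheng \cite{DVZ}, following \cite{DP1}, replaced the kernel conditions by the convergence of marginal fourth moments, and Fang and Koike \cite{FK} proved a corresponding Wasserstein bound; see \cite{Zh} for recent progress in dimension one. These conditions are stronger than marginal convergence in law. The implication from marginal to joint convergence appears in \cite[Theorem 3.4]{DP2} under uniform integrability of the fourth powers, and in \cite{PZ2} for a class of homogeneous sums. In all of these results each component lies in one chaos, and the available rates are expressed through moments or kernels.

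We establish the following three results.

\medskip\noindent{\bf (I)} If $F\in\PP_q^d$ and each $F_i$ is within Kolmogorov distance $\eps$ of the standard normal law, then $F$ is within
\[
C_{q,d}\big/\sqrt{\log(1/\eps)}
\]
of an explicit Gaussian vector, in a smooth distance (Theorem \ref{T:PT}). There is no other hypothesis. The same rate holds over convex sets when that Gaussian vector is non-degenerate. The rate is optimal in both distances for all $q,d\ge2$ (Theorem \ref{T:low}). The CLTs for chaotic vectors of \cite{PZ,DVZ} follow, and uniform integrability can be dropped from the implication just quoted from \cite{DP2}.

\medskip\noindent{\bf (II)} Behind (I) lies a bound that uses one tail probability. If $\p(\|F\|>M)\le e^{-\ell}$ and $F$ is suitably normalized, then its distance to a Gaussian vector is at most a constant times
\begin{equation}\label{psi}
\Psi(M,\ell):=\frac M\ell\,\log\Big(e+\frac{M^2}{\ell}\Big)
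\end{equation}
(Theorem \ref{T:tail}). Poisson variables show that this is sharp.

\medskip\noindent{\bf (III)} If each $F_i$ lies in one chaos and has variance exactly one, then the smooth distance is $O(\eps^\theta)$ for every $\theta<1/4$, and no exponent above $1/4$ is possible in general (Theorem \ref{T:pure} and Section \ref{S:quarter}). We do not settle the endpoint $\theta=1/4$, and we do not optimize the dependence of constants on $q$ and $d$.

\medskip
The rate in (I) is the one in Sapogov's stability theorem for Cram\'er's characterization of the normal law (see \cite{BCG}), and truncation at level $\sqrt{\log(1/\eps)}$ is borrowed from that theory. The link between tails and operator norms of kernels goes back to Lata{\l}a \cite{Lat} in the Gaussian case; see \cite{AK} for upper tail bounds on the Poisson space, and \cite{HMP} for limit laws of Gaussian polynomials. Lemma \ref{L:test} is an $L^2$ relative of the low-degree tests in \cite{DG,ASS}. For convex sets we use the recursion of Schulte and Yukich \cite{SY}, together with a symmetrization similar to that of \cite{FK}.

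Section 2 collects preliminaries. Section 3 derives estimates on kernels from a tail bound, and Section 4 turns them into Gaussian approximations. Section 5 contains the CLTs, and Section 6 the examples proving optimality. An Appendix supplies a moment estimate.

\section{Preliminaries}

Constants $c,C>0$ depend only on $q$ and $d$, unless indicated, and may change from line to line. We write $\|\cdot\|_r$ for the norm of $L^r(\p)$, and $\|\cdot\|$ for Euclidean norms and $L^2$ norms of kernels. We refer to \cite{LP} for standard facts on Poisson measures.

\subsection{Poisson measures}

Once variances are not controlled, single integrals are as general as sums.

\begin{lemma}\label{L:dense}
$\CC_q$ is dense in $\PP_q$ for convergence in probability.
\end{lemma}
\begin{proof}
Take sets $B_n$ with $0<\mu(B_n)\to0$. The variable $\xi_n=-\hat\eta(B_n)/\mu(B_n)$ equals $1$ with probability tending to one. Hence $\xi_nI_k(f\1_{(B_n^c)^k})\in\CC_{k+1}$ tends to $I_k(f)$ in probability. Iterate and use linearity.
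\end{proof}

We shall often colour the points of $\eta$ independently and uniformly with $n$ colours. Then $\eta=\eta_1+\dots+\eta_n$, where the $\eta_j$ are independent with control $\mu/n$, and
\begin{equation}\label{colour}
I_k(f)=\sum_{\mathbf c\in[n]^k}I^{\mathbf c}(f),\qquad I^{\mathbf c}(f)=\int f\,d\hat\eta_{c_1}\cdots d\hat\eta_{c_k},\qquad [n]=\{1,\dots,n\}.
\end{equation}
Let $E_j$ denote integration over $\eta_j$. It annihilates $I^{\mathbf c}(f)$ if $j$ occurs in $\mathbf c$, and fixes it otherwise. For $S\subset[n]$, let $I^S_k$ be the multiple integral with respect to $\sum_{j\in S}\hat\eta_j$. If $n=k$ and $f$ is symmetric, the decoupled integral satisfies
\begin{equation}\label{dec}
I^{\rm dec}(f):=I^{(1,\dots,k)}(f)=\frac1{k!}\prod_{j=1}^k(1-E_j)\,I_k(f).
\end{equation}

\subsection{Malliavin operators}

Let $J_k$ be the projection on $\CC_k$, let $L=-\sum_kkJ_k$, and let $D_zY=Y(\eta+\delta_z)-Y(\eta)$. Then $D_zI_k(f)=kI_{k-1}(f(z,\cdot))$ for symmetric $f$. A square-integrable $\xi$ lies in ${\rm dom}\,D$ exactly when $\E\|D\xi\|^2<\infty$, and then
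\begin{equation}\label{ibp}
\E[\xi\,LY]=-\E\langle D\xi,DY\rangle_{L^2(\mu)},\qquad Y\in{\rm dom}\,L .
\end{equation}
By Mehler's formula, $T_t=\sum_kt^kJ_k$ contracts every $L^r(\p)$ when $0\le t\le1$.

We call a symmetric kernel $f$ on $Z^k$ \emph{$B$-regular} if $\|f(z,\cdot)\|_{L^2(\mu^{k-j})}\le B$ for all $0\le j\le k$ and almost every $z\in Z^j$. The next lemma is proved in the Appendix.

\begin{lemma}\label{L:mom}
{\rm(a)} If $\|G(\eta+\delta_{z_1}+\dots+\delta_{z_j})\|_2\le B$ for $0\le j\le k$ and almost every $z\in Z^j$, then the kernel of $J_kG$ is $2^kB$-regular.

{\rm(b)} If $f$ is $B$-regular, $Y=I_k(f)$ and $r\ge2$, then
\[
\E|Y|^r+\E\|DY\|^r+\E\int|D_zY|^r\mu(dz)\le C_{k,r}B^r .
\]
\end{lemma}

\subsection{Products and contractions}

For symmetric kernels $f,g$ of orders $k,p$, the contraction $f\star_r^lg$ is obtained by identifying $r$ variables of $f$ and $g$ and integrating out $l$ of them. By Cauchy--Schwarz,
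\begin{equation}\label{CS}
\|f\star_r^lg\|^2\le\int_{Z^{r-l}}\|f(x,\cdot)\|^2\|g(x,\cdot)\|^2\mu^{r-l}(dx).
\end{equation}
This is finite for regular kernels, so the product formula (see \cite{DP2}) applies:
\[
I_k(f)I_p(g)=\sum_{r=0}^{k\wedge p}\sum_{l=0}^r r!\binom kr\binom pr\binom rl I_{k+p-r-l}(f\star_r^lg).
\]
Put $\Gamma(Y,Y')=\frac12(L(YY')-YLY'-Y'LY)$. Then $\Gamma(I_k(f),I_p(g))$ is the same sum with the term $(r,l)$ multiplied by $(r+l)/2$. Call $f\star_r^lg$ \emph{non-trivial} if $r\ge1$ and $r+l<k+p$. It follows that
\begin{equation}\label{varG}
\Var\Gamma(I_k(f),I_p(g))\le C_{k,p}\sum_{\text{non-trivial}}\|f\star_r^lg\|^2 .
\end{equation}

\begin{lemma}\label{L:gamma}
Let $Y,Y'$ be finite sums of multiple integrals with regular kernels, and let $\xi$ be bounded with $\E\|D\xi\|^4<\infty$. Then
\begin{equation}\label{gam}
\E[\xi\,\Gamma(Y,Y')]=\E\int\frac{\xi(\eta)+\xi(\eta+\delta_z)}2\,D_zY\,D_zY'\,\mu(dz).
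\end{equation}
In particular, $\|DY\|^2\le2\Gamma(Y,Y)$ almost surely.
\end{lemma}
\begin{proof}
By the rule $D(\xi Y)=\xi DY+YD\xi+D\xi\,DY$ and Lemma \ref{L:mom}, both $\xi Y$ and $\xi Y'$ lie in ${\rm dom}\,D$. By \eqref{ibp}, twice the left-hand side of \eqref{gam} equals
\[
\E\big[\langle D(\xi Y),DY'\rangle+\langle D(\xi Y'),DY\rangle-\langle D\xi,D(YY')\rangle\big].
\]
Expanding with the same rule gives \eqref{gam}. For the last claim, let $\xi$ range over bounded nonnegative functions of finitely many variables $\eta(B)$ with $\mu(B)<\infty$.
\end{proof}

\subsection{Distances and Stein's method}

We write $d_K$ for the Kolmogorov distance and $d_c(F,X)=\sup_K|\p(F\in K)-\p(X\in K)|$, where $K$ ranges over convex Borel sets. The smooth distance $d_b(F,X)$ is the supremum of $|\E g(F)-\E g(X)|$ over $g\in C^3(\R^d)$ whose partial derivatives of orders $0$ to $3$ are bounded by one. For such $g$ and $X\sim\mathcal N_d(0,\Sigma)$, with $\Sigma$ possibly singular, the Stein equation
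\begin{equation}\label{stein}
x\cdot\nabla f(x)-\langle\Sigma,\Hess f(x)\rangle=g(x)-\E g(X)
\end{equation}
has a solution whose partial derivatives of orders $1$ to $3$ are bounded by one \cite{Me}.

Now let $\Sigma$ be the identity, $K$ convex and $0<t\le1/2$. Set
\[
h_s(x)=\p(\sqrt{1-s}\,x+\sqrt s\,X\in K),\qquad f_t=\frac12\int_t^1\big(h_s-\p(X\in K)\big)\frac{ds}{1-s}.
\]
Then $f_t$ solves \eqref{stein} with $g=h_t$. We use three facts from \cite[Section 2]{SY}, valid for every random vector $Y$ and every $r>0$:
\begin{align}
\p(\dist(X,\partial K)\le r)&\le Cr,\label{S1}\\
d_c(Y,X)&\le C\sup_K|\E h_t(Y)-\E h_t(X)|+C\sqrt t,\label{S2}\\
\E\|\Hess f_t(Y)\|^2&\le C\big(1+(\log t)^2d_c(Y,X)\big).\label{S3}
\end{align}

\section{Estimates obtained from one tail probability}

Throughout this section $F\in\PP_q^d$ and $M,\ell\ge1$, and $G$ is a vector of functionals of $\eta$ such that
\begin{equation}\label{hyp}
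\|G\|\le M,\qquad\p(F\ne G)\le e^{-\ell}.
\end{equation}
We put $H=(J_0+\dots+J_q)G$ and write $H_i=\E G_i+\sum_{k=1}^qI_k(f_{i,k})$. By Lemma \ref{L:mom}(a), the kernels $f_{i,k}$ are $CM$-regular.

\subsection{Truncation and projection}

The first lemma shows that truncation almost preserves the degree.

\begin{lemma}\label{L:test}
$\|G-H\|_2\le CMe^{-\ell/2}$.
\end{lemma}
\begin{proof}
Use $n=q+1$ colours and let $Q=\prod_{j\le n}(1-E_j)$. In \eqref{colour}, $Q$ retains exactly those $\mathbf c$ in which all colours occur. Hence $\|QG\|_2^2=\sum_k\pi_k\|J_kG\|_2^2$, where $\pi_k$ is the probability that $k$ random colours exhaust $[n]$. Since $\pi_k\ge n!/n^n$ for $k>q$, we get $\|G-H\|_2\le C\|QG\|_2$.

Let $\eta^{(S)}$ be obtained by resampling the $\eta_j$ with $j\in S$, always from the same independent copies. Put $\partial Y=\sum_{S\subset[n]}(-1)^{|S|}Y(\eta^{(S)})$, so that $QG=\E[\partial G\mid\eta_1,\dots,\eta_n]$. If $k\le q$, every term of \eqref{colour} omits a colour, so $\partial I_k(f)=0$. Each $\eta^{(S)}$ has the law of $\eta$, so this identity survives limits in probability, and $\partial F=0$. Thus $\partial G$ is bounded by $2^nM$ and vanishes outside an event of probability $2^ne^{-\ell}$.
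\end{proof}

Introduce the norm
\[
\|Y\|_*=\inf\{\|Y'\|_\infty+e^{\ell/2}\|Y''\|_2:\ Y=Y'+Y''\}.
\]
It is contracted by conditional expectations and by Mehler operators.

\begin{lemma}\label{L:star}
Let $f=f_{i,k}$ and use $k$ colours. For $S\subsetneq[k]$ put $u^S(z)=I^S_{k-1}(f(z,\cdot))$. Then, for $j\notin S$,
\[
\|I^{\rm dec}(f)\|_*\le CM,\qquad\Big\|\int u^S\,d\hat\eta_j\Big\|_*\le CM .
\]
\end{lemma}
\begin{proof}
Lemma \ref{L:test} gives $\|H_i\|_*\le CM$. The map $t\mapsto T_tH_i$ is a polynomial of degree at most $q$, so its coefficients are fixed linear combinations of $q+1$ of its values on $[0,1]$. Therefore $\|I_k(f)\|_*\le CM$, and \eqref{dec} gives the first bound. For the second, apply the Mehler operator of $\eta_j$ alone to the conditional expectation $I_k^{S\cup\{j\}}(f)$ of $I_k(f)$. The result is again a polynomial in $t$, whose linear coefficient is $k\int u^Sd\hat\eta_j$.
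\end{proof}

\subsection{Operator norms and jumps}

\begin{proposition}\label{P:op}
Let $f=f_{i,k}$ and $1\le a<k$. For all unit vectors $u\in L^2(\mu^a)$ and $v\in L^2(\mu^{k-a})$, one has $|\langle f,u\otimes v\rangle|\le CM/\ell$.
\end{proposition}
\begin{proof}
Use $k$ colours. For $0\le h\in L^2(\mu)$, let $\mathcal E(h)=\sum_{n\ge0}I_n^{\{1\}}(h^{\otimes n})/n!$. This is the density that changes the control of $\eta_1$ into $(1+h)\mu/k$. It is nonnegative, has mean $1$ and second moment $e^{\|h\|^2/k}$, and satisfies $\E[\mathcal E(h)\int g\,d\hat\eta_1]=\langle h,g\rangle/k$.

Let $w(z)=\int u(z,\cdot)\,d\hat\eta_2\cdots d\hat\eta_a$, with $w=u$ if $a=1$. Then $w$ is independent of $\eta_1$ and $\E\|w\|^2\le1$. With $\lambda=\sqrt{\ell/2}$, set
\[
W_u=\|w\|\big[\mathcal E(\lambda w_+/\|w\|)-\mathcal E(\lambda w_-/\|w\|)\big],
\]
and $W_u=0$ if $w=0$. Conditioning on $w$ gives $\|W_u\|_1\le2$ and $\|W_u\|_2\le2e^{\ell/4}$. Likewise,
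\[
\E\Big[W_u\int g\,d\hat\eta_1\cdots d\hat\eta_a\Big]=\lambda k^{-a}\langle u,g\rangle,\qquad g\in L^2(\mu^a).
\]
Construct $W_v$ in the same way from the remaining colours. By independence, first for tensor products and then for all kernels by continuity,
\[
\E[W_uW_vI^{\rm dec}(f)]=\lambda^2k^{-k}\langle f,u\otimes v\rangle .
\]
Since $\|W_uW_v\|_1\le4$ and $\|W_uW_v\|_2\le4e^{\ell/2}$, the left-hand side is at most $4\|I^{\rm dec}(f)\|_*$ in absolute value.
\end{proof}

Next we control the jumps through
\[
\Lambda_z=\sum_{i,k}|D_zI_k(f_{i,k})| .
\]

\begin{proposition}\label{P:jump}
There are a constant $C_0\ge1$ and an event $\Omega_0$, with $\p(\Omega_0^c)\le Ce^{-\ell/2}$, on which
\[
\mu\{z:\Lambda_z>\kappa x\}\le C\ell e^{-x/2}\quad\text{for }1\le x\le\ell,\qquad\kappa:=C_0M/\ell .
\]
\end{proposition}
\begin{proof}
Take $f$, $S$, $j$ and $u=u^S$ as in Lemma \ref{L:star}. Write $Y=\int u\,d\hat\eta_j=Y'+Y''$, where $|Y'|\le M_1$, $\|Y''\|_2\le M_1e^{-\ell/2}$ and $M_1=CM$. We work conditionally on $(\eta_s)_{s\in S}$, which fixes $u$. By Markov's inequality, outside an event of probability $e^{-\ell/2}$, the conditional $L^2$ norm of $Y''$ is at most $M_1e^{-\ell/4}$.

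Fix an integer $1\le n\le\ell$. Let $A=\{u\ge2M_1/n\}$ and $\lambda=\mu(A)/k<\infty$, and suppose $\lambda>0$. Put
\[
W=\lambda^{-n}\eta_j(A)(\eta_j(A)-1)\cdots(\eta_j(A)-n+1)\ge0 .
\]
The Mecke formula gives $\E W=1$ and
\[
\E[WY]=\frac n{\mu(A)}\int_Au\,d\mu\ge2M_1,\qquad
\E W^2=\sum_{s=0}^n\binom ns^2\frac{s!}{\lambda^{s}}\le\Big(1+\frac n\lambda\Big)^n .
\]
Thus $2M_1\le M_1+M_1e^{-\ell/4}(1+n/\lambda)^{n/2}$, which yields
\[
\lambda\le\frac{n}{e^{\ell/(2n)}-1}\le3\ell e^{-\ell/(2n)} .
\]
The same applies to $-u$. Taking $n=\lfloor\ell/x\rfloor$, we obtain $\mu\{|u^S|\ge4M_1x/\ell\}\le C\ell e^{-x/2}$.

Finally, $\prod_{j\le k}(1-E_j)$ annihilates integrals of order $k-1$. Expanding this product shows that
\[
D_zI_k(f)=k\sum_{S\subsetneq[k]}(-1)^{k-1-|S|}u^S(z).
\]
A union bound over $i$, $k$ and $S$ completes the proof.
\end{proof}

\subsection{Bounds on contractions}

\begin{proposition}\label{P:contr}
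Assume also that $\Var G_i\le2$ for all $i$, and that $\delta:=\Psi(M,\ell)\le1$. Put $\Xi=\int(\Lambda^4+\delta^{-2}\Lambda^6)\,d\mu$. Then every non-trivial contraction of two kernels $f_{i,k}$, $f_{j,p}$ has norm at most $C\delta$, and
\[
\E\int\Lambda^2d\mu\le C,\qquad\E\,\Xi\le C\delta^2,\qquad\E(\Xi-C\delta^2)_+\le C\delta^3 .
\]
\end{proposition}
\begin{proof}
The bound on $\E\int\Lambda^2d\mu$ follows from the isometry. Let $x_0=4\log(e+M^2/\ell)$, so that $\kappa x_0=4C_0\delta$. On $\Omega_0$, summing Proposition \ref{P:jump} over $x=x_0,x_0+1,\dots$ gives
\[
\int\Lambda^6\1_{\{\kappa x_0<\Lambda\le\kappa\ell\}}d\mu\le C\ell\delta^6e^{-x_0/2}\le C\delta^4 .
\]
Here we used $\ell\delta^2e^{-x_0/2}=y\log^2(e+y)/(e+y)^2\le C$, where $y=M^2/\ell$.

Let $T=\int\Lambda^6(\1_{\Omega_0^c}+\1_{\Omega_0}\1_{\{\Lambda>\kappa\ell\}})\,d\mu$. Cauchy--Schwarz, Proposition \ref{P:jump} and Lemma \ref{L:mom}(b) show that
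\begin{align*}
\E T&\le\p(\Omega_0^c)^{1/4}\Big\|\int\Lambda^2d\mu\Big\|_2^{1/2}\Big(\E\int\Lambda^{10}d\mu\Big)^{1/2}
+(C\ell e^{-\ell/2})^{1/2}\Big(\E\int\Lambda^{12}d\mu\Big)^{1/2}\\
&\le CM^6e^{-\ell/8}\le C\delta^6 .
\end{align*}
Splitting the integral $\Xi$ at $\Lambda=\kappa x_0$, we find
\begin{equation}\label{Xi}
\Xi\le C\delta^2\Big(1+\int\Lambda^2d\mu\Big)+C\delta^{-2}T,
\end{equation}
and hence $\E\,\Xi\le C\delta^2$.

Now let $f=f_{i,k}$ and $g=f_{j,p}$; both have norm at most $C$. If $f\star_r^rg$ is non-trivial, we may assume that $r<k$. By Proposition \ref{P:op}, $f$ defines an operator from $L^2(\mu^r)$ to $L^2(\mu^{k-r})$ of norm at most $CM/\ell$. So $\|f\star_r^rg\|\le C\delta$.

For $l<r$, by \eqref{CS} it is enough to prove that
\begin{equation}\label{mixed}
\int_{Z^s}\|f(x,\cdot)\|^4\mu^s(dx)\le C\,\E\int\Lambda^4d\mu,\qquad1\le s\le k.
\end{equation}
This is clear if $k=1$. Otherwise use $k-1$ colours and fix $z$. By \eqref{dec}, $\|I^{\rm dec}(f(z,\cdot))\|_4\le C\|\Lambda_z\|_4$. Apply the inequality $\E(\int h\,d\hat\eta_b)^4\ge(k-1)^{-1}\int h^4d\mu$ conditionally for the colours $b=1,\dots,s-1$, and Jensen's inequality for the other colours. This gives
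\[
\E\, I^{\rm dec}(f(z,\cdot))^4\ge c\int_{Z^{s-1}}\|f(z,x,\cdot)\|^4\mu^{s-1}(dx).
\]
Integration in $z$ proves \eqref{mixed}.

Finally, Lemma \ref{L:gamma} bounds $\int\Lambda^2d\mu$ by $C\sum_{i,k}\Gamma(I_k(f_{i,k}),I_k(f_{i,k}))$. This sum has mean at most $C$ and, by \eqref{varG}, standard deviation at most $C\delta$. The last claim now follows from \eqref{Xi}.
\end{proof}

\section{Upper bounds by the Malliavin--Stein method}

\begin{theorem}[Berry--Esseen bound from one tail probability]\label{T:tail}
Let $F\in\PP_q^d$, $M>0$ and $\ell\ge1$ satisfy $\p(\|F\|>M)\le e^{-\ell}$. Let $X$ be Gaussian, with the same mean and the same covariance matrix $\Sigma$ as $F\1_{\{\|F\|\le M\}}$. Recall the definition \eqref{psi} of $\Psi$.
\begin{enumerate}
\item[\rm(i)] If $M\ge1$ and $\max_i\Sigma_{ii}\le2$, then $d_b(F,X)\le C\,\Psi(M,\ell)$.
\item[\rm(ii)] If the least eigenvalue $\sigma^2$ of $\Sigma$ is positive, then $d_c(F,X)\le C\,\Psi(M/\sigma,\ell)$.
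\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} Let $G=F\1_{\{\|F\|\le M\}}$. Subtract $\E G$ from $F$, $G$ and $X$, and in case (ii) multiply them by $\Sigma^{-1/2}$. Then \eqref{hyp} holds with $M$ replaced by $2M$, respectively by $2M/\sigma\ge1$. We keep the letter $M$ for the new bound. Thus $G$ is centered, and $\Sigma$ is the identity in case (ii). We may assume that $\delta=\Psi(M,\ell)$ is smaller than any prescribed constant.

Lemma \ref{L:test} and the inequality $\delta\ge M/\ell\ge1/\ell$ give
\begin{equation}\label{close}
\|G-H\|_2\le C\delta,\qquad\p(\|F-H\|>\delta)\le C\ell^2e^{-\ell}\le C\delta .
\end{equation}
Since $\p(F\neq G)\le C\delta$, it suffices in case (i) to bound $d_b(H,X)$. In case (ii) it suffices to bound $d_c(H,X)$, by \eqref{close} and \eqref{S1}.

\emph{Step 2: integration by parts.} Let $U=-L^{-1}H$, and let $\mathbf\Gamma$ be the matrix with entries $\Gamma(H_i,U_j)$. Its mean is $\Cov H=\Sigma-\Cov(G-H)$. By \eqref{varG}, \eqref{close} and Proposition \ref{P:contr},
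\begin{equation}\label{GS}
\|\mathbf\Gamma-\Sigma\|_2\le C\delta .
\end{equation}
For $f\in C^3(\R^d)$ with bounded derivatives of orders $1$ to $3$, put
\[
\psi_z(\theta)=\langle\Hess f(H+\theta D_zH)\,D_zH,D_zU\rangle .
\]
Apply \eqref{ibp} to $\E[H\cdot\nabla f(H)]$, and \eqref{gam} with $\xi=\partial_{ij}f(H)$. We obtain
\begin{equation}\label{id}
\E[H\cdot\nabla f(H)-\langle\Sigma,\Hess f(H)\rangle]=\E\langle\mathbf\Gamma-\Sigma,\Hess f(H)\rangle+\mathcal R,
\end{equation}
where
\[
\mathcal R=\E\int\Big(\int_0^1\psi_z(\theta)\,d\theta-\frac{\psi_z(0)+\psi_z(1)}2\Big)\mu(dz).
\]
The expression in parentheses is the error of the trapezoidal rule. It is bounded by $\sup|\psi_z'|$, and also by $\sup|\psi_z''|$ if $f\in C^4$. Note that $\|D_zH\|,\|D_zU\|\le\Lambda_z$.

\emph{Step 3: smooth test functions.} For the solution of \eqref{stein},
\[
|\mathcal R|\le C\,\E\int\Lambda^3d\mu\le C\Big(\E\int\Lambda^2d\mu\Big)^{1/2}(\E\,\Xi)^{1/2}\le C\delta .
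\]
Together with \eqref{GS} and \eqref{id}, this proves (i).

\emph{Step 4: convex sets.} Put $\Delta=d_c(H,X)$. Take $f=f_t$ with $t=A^2\delta^2\le1/2$, where the constant $A\ge1$ is chosen below. We may assume $\partial K\neq\emptyset$. Define
\[
w_s(x)=\big(1+\dist(\sqrt{1-s}\,x,\partial K)/\sqrt s\big)^{-2}\le1 .
\]
The fourth derivatives of the Gaussian density have integral zero and decay rapidly, while $\1_K$ is constant on balls that avoid $\partial K$. Therefore
\[
\|\nabla^4h_s(x)\|\le C(1-s)^2s^{-2}w_s(x).
\]
For $s\ge\delta^2$ and $0\le\theta\le1$ we also have $w_s(H+\theta D_zH)\le2(1+\Lambda_z^2/\delta^2)\,w_s(H)$. Hence, by Proposition \ref{P:contr},
\[
|\mathcal R|\le C\int_t^1\frac{1-s}{s^2}\,\E[w_s(H)\,\Xi]\,ds
\le C\int_t^1\frac{1-s}{s^2}\big(\delta^2\,\E w_s(H)+\delta^3\big)ds .
\]
A neighbourhood of the boundary of a convex set is a difference of two nested convex sets. So \eqref{S1} gives
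\[
\p\big(\dist(\sqrt{1-s}\,H,\partial K)\le r\sqrt s\big)\le Cr\sqrt{s/(1-s)}+2\Delta .
\]
Integrating against $2(1+r)^{-3}dr$ yields $\E w_s(H)\le C\sqrt{s/(1-s)}+2\Delta$. It follows that
\[
|\mathcal R|\le C\big(\delta^2t^{-1/2}+\delta^2\Delta/t+\delta^3/t\big)\le C(\delta+\Delta/A^2).
\]
Combining this with \eqref{S2}, \eqref{S3}, \eqref{GS} and \eqref{id}, we arrive at
\[
\Delta\le C_1\big(A\delta+\delta|\log t|\sqrt\Delta+\Delta/A^2\big),
\]
where $C_1$ does not depend on $A$. Choose $A^2\ge4C_1$. Since $C_1\delta|\log t|\sqrt\Delta\le\Delta/4+C_1^2\delta^2(\log t)^2$ and $\delta^2\le t\le1$, we conclude that $\Delta\le C\delta$.
\end{proof}

\section{CLTs for Poisson multiple integrals}

In this section $N$ is a standard normal variable.

\subsection{From the marginals to the joint law}

\begin{theorem}[Quantitative Peccati--Tudor theorem]\label{T:PT}
Let $F\in\PP_q^d$ and $0<\eps\le1/2$, and suppose that $d_K(F_i,N)\le\eps$ for all $i$. Put $M=\sqrt{2d\log(1/\eps)}$, and let $X$ be Gaussian with the mean and covariance matrix $\Sigma$ of $F\1_{\{\|F\|\le M\}}$. Then
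\[
d_b(F,X)\le\frac{C}{\sqrt{\log(1/\eps)}} .
\]
If the least eigenvalue $\sigma^2$ of $\Sigma$ is positive, then also
\[
d_c(F,X)\le\frac{\log(e+1/\sigma)}{\sigma}\cdot\frac{C}{\sqrt{\log(1/\eps)}} .
\]
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small. Since $\p(|N|>x)\le e^{-x^2/2}$, we have $\p(\|F\|>M)\le3d\eps\le e^{-\ell}$ with $\ell=\frac12\log(1/\eps)$. Moreover $\Sigma_{ii}\le\E\min(F_i^2,M^2)\le1+2\eps M^2\le2$. Apply Theorem \ref{T:tail}, noting that $M^2/\ell=4d$.
\end{proof}

\begin{corollary}\label{C:CLT}
Let $F^{(n)}\in\PP_q^d$ for $n\ge1$.
\begin{enumerate}
\item[\rm(a)] If $F^{(n)}\to Y$ in law and
$\displaystyle\limsup_{x\to\infty}\frac{-\log\p(\|Y\|>x)}{x\log x}=\infty$, then $Y$ is Gaussian, possibly degenerate.
\item[\rm(b)] If each component of $F^{(n)}$ has a Gaussian limit in law, then every subsequential limit of $F^{(n)}$ is Gaussian.
\item[\rm(c)] If $F^{(n)}$ is centered, $\Cov F^{(n)}\to\Sigma$, and $F_i^{(n)}\to\mathcal N(0,\Sigma_{ii})$ in law for each $i$, then $F^{(n)}\to\mathcal N_d(0,\Sigma)$ in law.
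\end{enumerate}
\end{corollary}
\begin{proof}
(a) By taking linear forms we may assume that $d=1$, and also that $Y$ is not constant. Choose $M_j\to\infty$ such that $\p(|Y|\ge M_j)<e^{-\ell_j}$, where $\ell_j=jM_j\log M_j$. Then choose $n_j\to\infty$ with $\p(|F^{(n_j)}|>M_j)\le e^{-\ell_j}$. The truncated variables converge in law to $Y$, so their variances are bounded below for large $j$. By Theorem \ref{T:tail}(ii), $F^{(n_j)}$ is within $O(1/j)$ of a Gaussian law. Hence $Y$ is a limit of Gaussian variables.

Part (b) follows from (a). In (c), the squares $(F_i^{(n)})^2$ are uniformly integrable, since they converge in law and their means converge to the mean of the limit. So every subsequential limit is centered with covariance $\Sigma$, and (b) applies.
\end{proof}

For $q=1$, part (a) is the classical tail criterion for infinitely divisible laws \cite{Ho}; the Poisson law shows that the threshold cannot be lowered. Part (c) contains the CLTs for chaotic vectors of \cite{PZ,DVZ}, whose hypotheses imply marginal convergence by the one-dimensional theorems of \cite{PSTU,DVZ}. Proposition \ref{P:contr} also gives a quantitative converse to the contraction conditions of \cite{PZ}. Under the assumptions of Theorem \ref{T:PT}, $F$ is close in probability to the vector $H$, all of whose non-trivial contractions are $O((\log1/\eps)^{-1/2})$.

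\subsection{Integrals of unit variance}

\begin{theorem}\label{T:pure}
Let $F_i\in\CC_{q_i}$ with $1\le q_i\le q$, $\E F_i^2=1$ and $d_K(F_i,N)\le\eps$ for $i=1,\dots,d$. Let $X\sim\mathcal N_d(0,\Cov F)$. Then $d_b(F,X)\le C_{q,d,\theta}\,\eps^\theta$ for every $0<\theta<1/4$.
\end{theorem}
\begin{proof}
Assume that $\eps$ is small, and write $O(\eps^{s-})$ for a quantity that is $O(\eps^{s'})$ for all $s'<s$. Fix $i$ and let $J=J_{q_i}$. Put $M=\sqrt{2\log(1/\eps)}$, $G_i=F_i\1_{\{|F_i|\le M\}}$ and $H_i=JG_i$. Then $\p(F_i\ne G_i)\le3\eps$, and comparing distribution functions gives
\[
\E G_i^2=1+O(\eps^{1-}),\qquad\E G_i^4=3+O(\eps^{1-}).
\]
In particular $\|F_i-G_i\|_2^2=1-\E G_i^2=O(\eps^{1-})$. Since $F_i-H_i=J(F_i-G_i)$ and $G_i-H_i=(1-J)(G_i-F_i)$, both differences are $O(\eps^{1/2-})$ in $L^2$. Hence $\E H_i^2=\E G_i^2-\|G_i-H_i\|_2^2=1+O(\eps^{1-})$.

The kernel of $H_i$ and almost all its sections are $CM$-regular. By Lemma \ref{L:mom}(b), $\|H_i(\eta+\delta_{z_1}+\dots+\delta_{z_j})\|_6\le CM$ for $j\le q$ and almost every $z$. Applying Lemma \ref{L:mom} to $H_i^3$, we see that $W=(1-J)H_i^3$ satisfies $\|W\|_r\le C_rM^3$ for every $r>2$. By convexity of $x^4$ and H\"older's inequality,
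\begin{align*}
\E H_i^4-\E G_i^4&\le-4\,\E[H_i^3(G_i-H_i)]=4\,\E[W(F_i-G_i)]\\
&\le4\|F_i-G_i\|_2\,\|W\|_r\,(3\eps)^{1/2-1/r}.
\end{align*}
Thus the fourth cumulant of $H_i$, which is nonnegative, is $O(\eps^{1-})$.

By \cite[Theorem 1.7(i)]{DVZ}, a vector of multiple integrals with fourth moments at most $C$ and marginal fourth cumulants at most $\kappa_4\le1$ is within $C\kappa_4^{1/4}$, in $d_b$, of the centered Gaussian vector with the same covariance. Apply this to $H$. Replacing $H$ by $F$ and $\Cov H$ by $\Cov F$ costs $O(\eps^{1/2-})$.
\end{proof}

\section{Examples}

We assume here that $\mu(Z)=\infty$. We write $N,N_0,N_1,\dots$ for independent standard normal variables, and $\phi_\tau$ for the centered normal density of variance $\tau$.

\subsection{Sharpness of the tail bound}

Let $F=\hat\eta(B)/\sqrt\lambda$, where $\mu(B)=\lambda\ge1$, and let $\ell\ge\lambda$. By Bennett's inequality, $\p(|F|>M)\le e^{-\ell}$ for
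\[
M=\frac{C\ell}{\sqrt\lambda\,\log(e\ell/\lambda)},
\]
with $C$ large enough. The truncated variance is bounded below, and $\Psi(M,\ell)\le C\lambda^{-1/2}$. On the other hand, $F$ has an atom of mass at least $c\lambda^{-1/2}$. So Theorem \ref{T:tail}(ii) is sharp, up to constants, for all $\ell\ge\lambda\ge1$.

\subsection{The exponent $1/4$}\label{S:quarter}

Consider $F^\beta=(\sqrt{1-\beta^2}\,N_1+\beta N_2N_3,\,N_2,\,N_3)$ for small $\beta>0$. The characteristic function of $F_1^\beta$ is $e^{-(1-\beta^2)t^2/2}(1+\beta^2t^2)^{-1/2}$. It differs from $e^{-t^2/2}$ by at most $C\beta^4t^4e^{-t^2/4}$, so $d_K(F_1^\beta,N)\le C\beta^4$. For $g(x)=\sin x_1\sin x_2\sin x_3$, however, $\E g(F^\beta)=e^{-3/2}\beta+o(\beta)$, whereas $g$ has mean zero under $\mathcal N_3(0,I)$.

Replace $N_2,N_3$ by normalized variables $\hat\eta(B)$ with $\mu(B)$ large, and $N_1$ by a normalized sum of many products of two such variables, all sets being disjoint. This approximates $F^\beta$ in law by vectors in $\CC_2\times\CC_1\times\CC_1$ with identity covariance. Hence Theorem \ref{T:pure} fails for $\theta>1/4$.

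\subsection{Optimality of the logarithmic rate}

We shall build a polynomial of degree two whose non-Gaussian part cancels that of a small chi-square variable, up to an exponentially small error. The starting point is the following density. The notation $\asymp$ refers to absolute constants.

\begin{lemma}\label{L:rho}
There are $\theta_0>0$ and a probability density $\rho$ on $\R\times(1,\infty)$ such that, almost everywhere,
\begin{equation}\label{rho1}
\rho(a,\tau)\asymp\tau^{-2}\min\{\phi_\tau(a),\,e^{-\tau/4}\phi_{2\tau}(a)\},
\end{equation}
and
\begin{equation}\label{rho2}
\int e^{iua+u^2\tau/2}\rho(a,\tau)\,da\,d\tau=1+i\theta_0u,\qquad|u|\le1/2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $r=a/\tau$, $t=1/\tau\in(0,1)$ and $y=(r^2-1)/(4t)$. Then $\phi_\tau(a)e^y=\sqrt2\,e^{-\tau/4}\phi_{2\tau}(a)$. Let $\mathcal H=\frac12\partial_a^2-\partial_\tau$ and $\mathcal A=\frac12\partial_r^2+\partial_t$. For $P=P(r,t)$, the chain rule gives
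\[
\mathcal H(\phi_\tau P)=\tau^{-2}\phi_\tau\,\mathcal AP .
\]
Choose a smooth $\Theta$ with $\Theta(y)=e^y$ for $y\le0$ and $\Theta(y)=0$ for $y\ge1$. Choose a smooth $\chi$ with $\chi(r)=0$ for $|r|\le1$ and $\chi(r)=r$ for $|r|\ge2$. For $\alpha>0$, set
\[
P=e^{t/2}\big(1-\cos(|r|-1)\big)\1_{\{|r|>1\}}+\alpha\big(t^2\Theta(y)+\chi(r)\big).
\]
This function is $C^1$ with locally Lipschitz derivatives, and almost everywhere
\[
\mathcal AP=\tfrac12e^{t/2}\1_{\{|r|>1\}}+\alpha\Big(\frac{r^2}8\Theta''(y)+\frac{1+t-r^2}4\Theta'(y)+2t\Theta(y)+\frac{\chi''(r)}2\Big).
\]
For $|r|\le1$, the last bracket equals $e^y(\frac14-\frac{r^2}8+\frac{9t}4)\asymp e^y$. For $|r|>1$ it is bounded, because $y\le1$ forces $r^2\le5$. Fixing $\alpha$ small, we get $\mathcal AP\asymp\min(1,e^y)$.

The function $P-\alpha r$ is bounded, say by $B-1$. With $\zeta(\tau)=\min(\tau-1,1)$, define
\[
B\rho=\mathcal H(\zeta\phi_\tau P)+\zeta'\phi_\tau\,(B+\alpha r)
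=\phi_\tau\big[\zeta\tau^{-2}\mathcal AP+\zeta'(B+\alpha r-P)\big].
\]
The second expression gives \eqref{rho1}, since $e^y\ge e^{-1/2}$ when $\tau\le2$.

For \eqref{rho2}, use the first expression. The function $\tau\mapsto\int e^{iua+u^2\tau/2}\zeta\phi_\tau P\,da$ has derivative $-\int e^{iua+u^2\tau/2}\mathcal H(\zeta\phi_\tau P)\,da$. It vanishes at $\tau=1$. It also vanishes at infinity, because $|P|\le C(1+|r|)e^y$ and $u^2/2\le1/8$. So the first term contributes zero to the integral in \eqref{rho2}. The second contributes $B+i\alpha u$. This proves \eqref{rho2} with $\theta_0=\alpha/B$, and $u=0$ shows that $\rho$ has mass one.
\end{proof}

\begin{lemma}\label{L:Y}
There is $c_0>0$ with the following property. For every large $m$ there is a compound Poisson vector $(A,V)$, independent of $N_1$, such that $Y=(1-V)(N_1+A)$ satisfies
\[
\E e^{itY}=e^{-t^2/2}(1+i\beta t)+O(e^{-m^2/16}),\qquad|t|\le m/2,\qquad\beta=c_0/m .
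\]
Moreover, $(A,V)\to0$ in every $L^r$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Let $\rho_m$ be the image of $\rho\,\1_{\{\tau\le3m^2/4\}}$ under the change of variables
\[
\tau=\tau(V):=m^2(2V-V^2),\qquad a=m(1-V)A,\qquad0<V\le1/2 .
\]
For $u=t/m$ we have
\[
it(1-V)A-t^2(1-V)^2/2=-t^2/2+iua+u^2\tau/2 .
\]
By \eqref{rho1}, the density of $\tau$ under $\rho$ is $O(e^{-\tau/4})$. So \eqref{rho2} gives, for $|t|\le m/2$,
\begin{equation}\label{rhom}
\int e^{it(1-V)A-t^2(1-V)^2/2}\,d\rho_m=e^{-t^2/2}(1+i\theta_0t/m)+O(e^{-m^2/16}).
\end{equation}
It remains to show that a mixture of $\rho_m$ and $\delta_0$ is almost compound Poisson. We use a domination property of convolution powers, in the spirit of \cite{CNW}.

Put $v(V)=(1-V)^{-2}-1$ and $\omega(V)=m^{-2}V^{-2}\1_{\{\tau(V)>1,\ V\le1/2\}}$. By \eqref{rho1}, $\rho_m$ has density $\asymp\min(w_1,w_2)$, where
\[
w_j(A,V)=\omega(V)\,\phi_{jv(V)}(A)\,e^{-(j-1)\tau(V)/4},\qquad j=1,2 .
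\]
The support of $\omega$ lies in $[1/(2m^2),1/2]$. Hence $\int\omega\le2$, and $\omega*\omega\le16\,\omega$ on $[0,1/2]$. For $V+V'\le1/2$, concavity of $\tau$ gives $\tau(V+V')\le\tau(V)+\tau(V')$. Convexity of $v$ and the bounds $2V\le v(V)\le6V$ give
\[
v(V)+v(V')\le v(V+V')\le3\,(v(V)+v(V')).
\]
Therefore $w_j*w_j\le16\sqrt3\,w_j$ on $\{V\le1/2\}$, for both values of $j$. Taking the minimum over $j$ and iterating, we find an absolute constant $K_0\ge1$ such that
\[
\rho_m^{*n}\le K_0^{n-1}\rho_m\ \text{ on }\{V\le1/2\},\qquad\int e^{m^2V/8}d\rho_m\le K_0 .
\]
The second bound uses $m^2V\le\tau(V)$.

Let $\gamma=1/(2K_0)$, and let $\nu$ be the restriction to $\{V\le1/2\}$ of the convolution logarithm
\[
\log_*(\delta_0+\gamma\rho_m)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\gamma^n\rho_m^{*n}.
\]
The domination above gives $0\le\nu\le2\gamma\rho_m$. All these measures live on $\{V\ge0\}$, so $\exp_*\nu=\delta_0+\gamma\rho_m$ on $\{V\le1/2\}$. Moreover,
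\[
(\exp_*\nu)\{V>1/2\}\le e^{-m^2/16}\exp\Big(\int e^{m^2V/8}d\nu\Big)\le e^{1-m^2/16}.
\]
The mass of $\rho_m$ is $1-O(e^{-m^2/16})$. Thus the compound Poisson law with L\'evy measure $\nu$ is within $O(e^{-m^2/16})$ of $(\delta_0+\gamma\rho_m)/(1+\gamma)$ in total variation. Now \eqref{rhom} proves the first claim, with $c_0=\gamma\theta_0/(1+\gamma)$. The second follows from $\nu\le\rho_m$, $|A|\le2|a|/m$ and $V\le\tau/m^2$, since $\rho$ has all moments.
\end{proof}

\begin{theorem}[Optimality]\label{T:low}
Let $d\ge2$, $q_1\ge2$ and $q_2,\dots,q_d\ge1$. For every small $\eps>0$ there is a vector $F$ with $F_i\in\CC_{q_i}$ and $d_K(F_i,N)\le\eps$ for all $i$, such that
\[
\min\{d_b(F,X),\,d_c(F,X)\}\ge\frac c{\sqrt{\log(1/\eps)}}\qquad\text{for every Gaussian vector }X .
\]
The number $\sigma$ of Theorem \ref{T:PT} is at least $1/2$ for this vector. Alternatively, $F$ can be chosen with components in $\CC_0\oplus\CC_1\oplus\CC_2$ and with each moment bounded uniformly in $\eps$.
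\end{theorem}
\begin{proof}
Take $m=\sqrt{20\log(1/\eps)}$, and let $Y$ and $\beta$ be as in Lemma \ref{L:Y}, with $(A,V)$ independent of all the $N_j$. Put
\[
\Phi=N_0+Y-\tfrac\beta2(N_2^2+N_3^2),\qquad F^\circ=(\Phi/\sqrt2,\,N_2,\,N_4,\dots,N_{d+1}).
\]

\emph{The marginals.} The last term of $\Phi$ has characteristic function $(1+i\beta t)^{-1}$, which cancels the factor in Lemma \ref{L:Y}. For $|t|>m/2$ we use the factor $e^{-t^2/2}$ coming from $N_0$. Altogether,
\begin{equation}\label{cf}
\int_\R|\E e^{it\Phi}-e^{-t^2}|\,dt\le Ce^{-m^2/16}.
\end{equation}
So the density of $\Phi$ is uniformly within $Ce^{-m^2/16}$ of $\phi_2$. Integrate over $[-m,m]$ and use the Gaussian tail outside. This gives $d_K(F_1^\circ,N)\le Cme^{-m^2/16}\le\eps/2$ for small $\eps$. The other components are exactly normal.

\emph{The joint law.} Let $W=\sqrt2F_1^\circ+F_2^\circ=\Phi+N_2$. A Gaussian integral in $N_2$ gives
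\[
\E e^{itW}=\E e^{it\Phi}\,\exp\Big(-\frac{t^2}{2(1+i\beta t)}\Big).
\]
Set $Q(x)=\E e^{-(W-x)^2/2}$. By \eqref{cf} and a Taylor expansion in $\beta$,
\begin{align*}
Q(x)&=\frac1{\sqrt{2\pi}}\int e^{-2t^2-itx}\Big(1+\frac{i\beta t^3}2\Big)dt+O(\beta^2)\\
&=\frac12e^{-x^2/8}\Big(1-\frac\beta{16}\Big(\frac{x^3}8-\frac{3x}2\Big)\Big)+O(\beta^2).
\end{align*}
Consequently
\[
\log\frac{Q(2)Q(-1)^2}{Q(-2)Q(1)^2}=-\frac{3\beta}{32}+O(\beta^2).
\]
If $W$ is replaced by any Gaussian variable, then $\log Q$ is a quadratic polynomial and the left-hand side is zero. So for every Gaussian vector $X$, one of the four functions
\[
g_x(y)=\exp\big(-(\sqrt2y_1+y_2-x)^2/2\big),\qquad x\in\{\pm1,\pm2\},
\]
satisfies $|\E g_x(F^\circ)-\E g_x(X)|\ge c\beta$. These functions have bounded derivatives, take values in $[0,1]$, and have convex superlevel sets. Hence both distances are at least $c\beta$.

\emph{Realization on the Poisson space.} Since $\mu$ is non-atomic and infinite, $(A,V)$ can be realized as an integral with respect to $\eta$ over a set of finite measure. Replace each $N_j$ by $\hat\eta(B_j)/\sqrt n$, where the $B_j$ have measure $n$ and are disjoint from each other and from that set. The resulting vectors lie in $\PP_2\times\PP_1^{d-1}$, have uniformly bounded moments of each order, and converge in law to $F^\circ$ as $n\to\infty$. By Lemma \ref{L:dense}, $F^\circ$ is also a limit in law of vectors in $\CC_{q_1}\times\dots\times\CC_{q_d}$.

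Both conclusions pass to sufficiently close approximations, because the marginals of $F^\circ$ are continuous and only four bounded continuous test functions are involved. Finally, these vectors tend in law to $\mathcal N_d(0,I)$ as $\eps\to0$. Their truncations in Theorem \ref{T:PT} have bounded fourth moments, by the marginal Kolmogorov bounds. Hence $\Sigma\to I$.
\end{proof}

\section{Appendix: moments of multiple integrals}

\begin{proof}[Proof of Lemma \ref{L:mom}]
(a) The kernel of $J_kG$ is $f_k(z_1,\dots,z_k)=\E[D_{z_1}\cdots D_{z_k}G]/k!$ (see \cite[Chapter 18]{LP}). So for $z\in Z^j$, the function $\frac{k!}{(k-j)!}f_k(z,\cdot)$ is the kernel of order $k-j$ of $D_{z_1}\cdots D_{z_j}G$. That variable has $L^2$ norm at most $2^jB$.

(b) Let $B=1$, and allow $f$ to take values in a separable Hilbert space $\mathfrak K$. We show by induction on $k$ that each of the three terms is at most $C_{k,r}\|f\|^2$. The case $k=0$ is clear.

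For $k\ge1$, almost every section $f(z,\cdot)$ is $1$-regular. So is $f$ itself, viewed as a kernel of order $k-1$ with values in $L^2(\mu;\mathfrak K)$. The induction hypothesis therefore bounds the third and the second term.

For the first term, attach independent uniform times in $[0,1]$ to the points of $\eta$. Then $Y=\int u_{z,t}\,\hat\eta(dz,dt)$, where $u_{z,t}$ is the conditional expectation of $D_zY$ given the points before time $t$. The Bichteler--Jacod inequality in Hilbert spaces \cite{MR} states that
\[
\E\|Y\|^r\le C_r\,\E\Big(\iint\|u_{z,t}\|^2\mu(dz)\,dt\Big)^{r/2}+C_r\,\E\iint\|u_{z,t}\|^r\mu(dz)\,dt .
\]
By Jensen's inequality, the right-hand side is at most $C_r$ times the sum of the two terms already bounded.
\end{proof}

\end{document}
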